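\documentclass[12pt,a4paper]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\ls{\lesssim}

\begin{document}
\begin{frontmatter}

\title{A short proof of the pointwise estimates\\ for the fractal Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakubowski and Serafin proved that non-negative solutions of
$u_t-\Delta^{\alpha/2}u+b\cdot\nabla(u|u|^q)=0$ in $\RR^d$, $\alpha\in(1,2)$, are comparable with
$P_tu_0$, where $P_t$ is the stable semigroup. Here $u_0\in L^1$ if $q=(\alpha-1)/d$, and
$u_0\in L^1\cap L^\infty$ if $q>(\alpha-1)/d$. We deduce both bounds at once from a linear
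differential inequality for the scalar function $s\mapsto P_{t-s}u(s,\cdot)(x)$. The resulting
constant is explicit, and in the critical case it depends on $u_0$ only through its mass. The uniform
asymptotics on which the original proof rests become corollaries.
\end{abstract}

\begin{keyword}
fractal Burgers equation, stable semigroup, two-sided estimates, Gronwall inequality
\MSC[2020] 35B40, 35K55, 35R11
\end{keyword}

\end{frontmatter}

\section{Introduction}

Fix $d\in\NN$, $\alpha\in(1,2)$, $b\in\RR^d$ and $q\ge q_0:=(\alpha-1)/d$. This paper concerns the
Cauchy problem for the fractal Burgers equation
\begin{equation}\label{eq:problem}
\begin{cases}
u_t-\Delta^{\alpha/2}u+b\cdot\nabla\left(u|u|^q\right)=0,& t>0,\ x\in\RR^d,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $\Delta^{\alpha/2}$ is the Fourier multiplier with symbol $-|\xi|^\alpha$. For $b=0$ the solution
is given by the stable semigroup,
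$$
P_tu_0=p(t,\cdot)*u_0,\qquad p(t,x)=(2\pi)^{-d}\int_{\RR^d}e^{-ix\cdot\xi-t|\xi|^\alpha}\,d\xi ,
$$
and the question is how far the nonlinear term can move $u$ away from $P_tu_0$. We work with data of
mass $M=\|u_0\|_1>0$, in one of two settings:
\begin{align}
\bullet\ & q=q_0, && 0\le u_0\in L^1(\RR^d),\label{con1}\\
\bullet\ & q>q_0, && 0\le u_0\in L^1(\RR^d)\cap L^\infty(\RR^d).\label{con2}
\end{align}

The $L^p$ theory of \eqref{eq:problem} is due to Biler, Karch and Woyczy\'nski \cite{BKW1,BKW2}. For
$q=q_0$ they also constructed the source solution $U_M$, which starts from $M\delta_0$. Brandolese and
Karch \cite{BK} obtained pointwise upper bounds for $U_M$ and for data dominated by a multiple of
$p(1,\cdot)$; in the critical case $q=q_0$ they needed $M$ to be small. Jakubowski and Serafin removed
the smallness assumption and added lower bounds, first for $U_M$ in \cite{JS1} and then for general
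data in \cite[Theorem 1.1]{JS2}. We give a short proof of the latter result. The formula for the
constant in the statement below is not in \cite{JS2}.

\begin{theorem}\label{thm:main}
Under \eqref{con1} or \eqref{con2} there is $C>1$ such that the solution of \eqref{eq:problem} obeys
$$
\frac1C\,P_tu_0(x)\le u(t,x)\le C\,P_tu_0(x),\qquad t>0,\ x\in\RR^d .
$$
One may take $C=\exp\left(cM^{q_0}\|u_0\|_\infty^{q-q_0}\right)$, where $c=c(d,\alpha,q,b)>0$ and the
factor $\|u_0\|_\infty^{q-q_0}$ is read as $1$ when $q=q_0$.
\end{theorem}

The proof in \cite{JS2} has three stages. The rescaled solution $t^{d/\alpha}u(t,t^{1/\alpha}x)$ is
first shown to be uniformly small for small $t$ and for large $|x|$, by means of $L^1$ contraction and
a tightness lemma from \cite{BKW1}. In these two regions the Duhamel formula is then iterated against a
weighted kernel. In the remaining region the lower bound comes from comparison with a solution of small
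mass. Later work on related problems also proceeds in several stages. For the quasi-geostrophic
equation, \cite{JS3} takes the upper bound from the heat kernel estimates of Maekawa and Miura
\cite{MM} and reaches the lower bound through asymptotics. For \eqref{eq:problem} with singular data,
\cite{JS4} splits the Duhamel integral and iterates it.

We need no smallness and no division into regions. For fixed $t$ and $x$, the function
$F(s)=P_{t-s}u(s,\cdot)(x)$ runs from $F(0)=P_tu_0(x)$ to $F(t)=u(t,x)$. The bounds
$|\nabla p(t,x)|\le c\,t^{-1/\alpha}p(t,x)$ and $\|u(s,\cdot)\|_\infty^q\le c\,s^{1/\alpha-1}$ give
$$
|F'(s)|\le c\,(t-s)^{-1/\alpha}s^{1/\alpha-1}F(s).
$$
The integral of the coefficient over $(0,t)$ is finite and independent of $t$, so $F(t)$ and $F(0)$ are
comparable.

The ingredients are all known. Differentiating along $s\mapsto P_{t-s}u(s,\cdot)$ is the classical
semigroup interpolation, used systematically in \cite{BGL}. The pointwise bound on $\nabla p$ comes
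from Bogdan and Jakubowski \cite{BJ} and is a basic tool of \cite{JS1,JS2}. The integral that controls
our constant has a counterpart in the proof of \cite[Theorem 1.2]{JS3}, where it yields asymptotics
once the upper bound is available. In \cite[Section 3.1]{JS4} the solution is integrated against the
$(d-1)$-dimensional stable kernel in the variables orthogonal to $b$, which makes the nonlinear term
vanish. Our contribution is the observation that with the full kernel $p(t-s,x-\cdot)$ this term is
controlled by $F$ itself.

Sections 2 and 3 recall the standard facts about $p$ and $u$ that we use; each of them is also taken as
known in \cite{JS2}. Theorem \ref{thm:main} is proved in Section 4. Section 5, which is not needed for
that proof, derives the asymptotics of $u/P_tu_0$.

\section{Preliminaries}

\subsection{Notation}
We write $f\ls g$ if $f\le cg$ with $c$ depending at most on $d,\alpha,q,b$ and $u_0$, and $f\approx g$
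if also $g\ls f$. The constants $C_1$ and $C_2$ do not depend on $u_0$. We abbreviate $u(s,\cdot)$ to
$u(s)$, and $P_0$ is the identity. Gradients are taken in the space variable.

\subsection{Properties of $p(t,x)$}
Each $p(t,\cdot)$ is a smooth positive probability density. The semigroup property and its
differentiated form read
\begin{equation}\label{eq:CK}
p(s,\cdot)*p(t,\cdot)=p(s+t,\cdot),\qquad p(s,\cdot)*\nabla p(t,\cdot)=\nabla p(s+t,\cdot).
\end{equation}
For $t>0$ and $x\in\RR^d$, with constants depending only on $d$ and $\alpha$, one has (see \cite{BJ})
\begin{equation}\label{est:p}
p(t,x)\approx\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad
|\nabla p(t,x)|\approx\frac{t\,|x|}{(t^{1/\alpha}+|x|)^{d+2+\alpha}} .
\end{equation}
Dividing one estimate by the other, we find $C_1=C_1(d,\alpha,b)>0$ such that
\begin{equation}\label{est:grad}
|b\cdot\nabla p(t,x)|\le \frac{C_1\,p(t,x)}{t^{1/\alpha}+|x|}\le C_1t^{-1/\alpha}p(t,x).
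\end{equation}

\subsection{Duhamel formula}
As in \cite{JS2}, the solution of \eqref{eq:problem} is the mild solution
$u\in C([0,\infty),L^1(\RR^d))$ of \cite{BKW1,BKW2}; see \cite[Section 2]{BK} for a summary of its
properties. It belongs to $C((0,\infty),W^{1,\infty}(\RR^d))$, and it is non-negative because $u_0$ is
\cite[Lemma 3.1]{BKW1}. For $t>0$ it satisfies
\begin{equation}\label{eq:Duhamel}
u(t,x)=P_tu_0(x)-\int_0^t\int_{\RR^d}b\cdot(\nabla p)(t-r,x-z)\,u(r,z)^{q+1}\,dz\,dr .
\end{equation}
Since $u(t)$ and $P_tu_0$ are continuous, it makes no difference to the estimates below whether
\eqref{eq:Duhamel} is read for all $x$ or for almost all $x$.

\section{Properties of $u$}

We use three norm bounds from \cite{BKW2} (see Corollary 3.2 there for the second one; all three are
recalled at the beginning of \cite[Section 2]{BK}). For $t>0$,
\begin{equation}\label{est:norms}
\|u(t)\|_1\le M,\qquad \|u(t)\|_\infty\le C_2M\,t^{-d/\alpha},\qquad \|u(t)\|_\infty\le\|u_0\|_\infty .
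\end{equation}
The last one is needed only under \eqref{con2}. The nonlinearity will enter our estimates through the
quantity
\begin{equation}\label{def:A}
A(t)=C_1\int_0^t(t-s)^{-1/\alpha}\|u(s)\|_\infty^q\,ds .
\end{equation}

\begin{lemma}\label{lem:A}
Under \eqref{con1} or \eqref{con2},
$$
\sup_{t>0}A(t)\le\frac{\pi C_1}{\sin(\pi/\alpha)}\,(C_2M)^{q_0}\|u_0\|_\infty^{q-q_0}.
$$
\end{lemma}
\begin{proof}
As $dq_0/\alpha=1-1/\alpha$, the bounds \eqref{est:norms} give
$$
\|u(s)\|_\infty^q\le(C_2M)^{q_0}\|u_0\|_\infty^{q-q_0}\,s^{1/\alpha-1}.
$$
It remains to use the beta integral $\int_0^t(t-s)^{-1/\alpha}s^{1/\alpha-1}ds=\pi/\sin(\pi/\alpha)$.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm:exp}
Under \eqref{con1} or \eqref{con2},
$$
e^{-A(t)}P_tu_0(x)\le u(t,x)\le e^{A(t)}P_tu_0(x),\qquad t>0,\ x\in\RR^d .
$$
\end{theorem}

\begin{proof}
Fix $t$ and $x$, and put
$$
F(s)=\big(P_{t-s}u(s)\big)(x),\qquad 0\le s\le t .
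$$
Then $F\ge0$, $F(0)=P_tu_0(x)$ and $F(t)=u(t,x)$. By \eqref{est:p} and \eqref{est:norms}, $F$ is
bounded: use $F(s)\le M\|p(t-s,\cdot)\|_\infty$ for $s\le t/2$ and $F(s)\le\|u(s)\|_\infty$ for
$s\ge t/2$.

Write \eqref{eq:Duhamel} at time $s$ and apply $P_{t-s}$. By \eqref{eq:CK},
\begin{equation}\label{eq:F}
F(s)=F(0)-\int_0^s\int_{\RR^d}b\cdot(\nabla p)(t-r,x-z)\,u(r,z)^{q+1}\,dz\,dr,\qquad 0\le s\le t.
\end{equation}
Fubini's theorem applies here because, by \eqref{est:grad} and \eqref{eq:CK}, the integral of the
absolute values is at most
$$
C_1\int_0^s(s-r)^{-1/\alpha}\|u(r)\|_\infty^qF(r)\,dr\le A(s)\sup F<\infty .
$$
The integrand in \eqref{eq:F} does not depend on $s$. Hence $F$ is absolutely continuous on $[0,t]$,
and \eqref{est:grad} shows that for almost every $s$
\begin{equation}\label{eq:ode}
|F'(s)|\le a(s)\int_{\RR^d}p(t-s,x-z)\,u(s,z)\,dz=a(s)F(s),
\end{equation}
where $a(s)=C_1(t-s)^{-1/\alpha}\|u(s)\|_\infty^q$. Thus $F(s)\exp(-\int_0^sa)$ is non-increasing and
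$F(s)\exp(\int_0^sa)$ is non-decreasing on $[0,t]$. Since $\int_0^ta=A(t)$, comparing the values at
$s=0$ and $s=t$ gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Insert the bound of Lemma \ref{lem:A} into Theorem \ref{thm:exp}.
\end{proof}

\begin{rem}
It matters that $t$ stays fixed. Estimating $h(t)=\|u(t)/P_tu_0\|_\infty$ directly from
\eqref{eq:Duhamel}, with the same bounds \eqref{est:grad} and \eqref{est:norms}, leads to
$$
h(t)\le1+c\int_0^t(t-s)^{-1/\alpha}s^{1/\alpha-1}h(s)\,ds .
$$
Once $c\pi\ge\sin(\pi/\alpha)$, every positive constant function satisfies this inequality, so it
yields no bound. An inequality of this type is the reason for the smallness assumption in \cite{BK}. In
\eqref{eq:F} the kernel does not move with the upper limit of integration, and so it only has to be
integrable.
\end{rem}

\begin{rem}
The estimate of the source solution in \cite{JS1} also follows. Let $q=q_0$. By \cite{BKW1},
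$U_M(t,x)=t^{-d/\alpha}U_M(1,t^{-1/\alpha}x)$, where $U_M(1,\cdot)$ is continuous, non-negative and of
mass $M$. Theorem \ref{thm:main} compares $U_M(t+\varepsilon,x)$ with $(P_tU_M(\varepsilon))(x)$, with
a constant $C$ independent of $\varepsilon>0$. The functions $U_M(\varepsilon)/M$ form an approximate
identity, so letting $\varepsilon\to0$ gives $C^{-1}Mp(t,x)\le U_M(t,x)\le CMp(t,x)$.
\end{rem}

\section{Asymptotic behaviour of solutions}

The first corollary contains Theorems 4.2 and 4.3 of \cite{JS2}, which treat the limits $t\to0$ and
$|x|/t^{1/\alpha}\to\infty$ and serve there as steps towards Theorem \ref{thm:main}. We split the
Duhamel integral in the same way as in the proof of the lower bound in \cite{JS1}.

\begin{cor}\label{cor:far}
Under \eqref{con1} or \eqref{con2},
$$
\lim_{R\to\infty}\ \sup\left\{\left|\frac{u(t,x)}{P_tu_0(x)}-1\right|:\ t>0,\ 1+|x|\ge Rt^{1/\alpha}\right\}=0 .
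$$
\end{cor}

\begin{proof}
Let $\omega(R)$ be the supremum of $s^{d/\alpha}u(s,z)$ over all $s>0$ and $z$ with
$1+|z|\ge Rs^{1/\alpha}$. If $\varphi\in C_c(\RR^d)$, then $|\varphi|\le c_\varphi\,p(1,\cdot)$ for some
$c_\varphi$, so that $P_s|\varphi|(z)\le c_\varphi\,p(1+s,z)\ls c_\varphi(1+|z|)^{-d}$. By Theorem
\ref{thm:main} and \eqref{est:p},
$$
\omega(R)\ls\|u_0-\varphi\|_1+c_\varphi R^{-d}.
$$
Since $C_c(\RR^d)$ is dense in $L^1(\RR^d)$, we get $\omega(R)\to0$ as $R\to\infty$.

Now let $1+|x|\ge2Rt^{1/\alpha}$ and $0<s<t$. Every $z$ satisfies $|x-z|\ge Rt^{1/\alpha}$ or
$1+|z|\ge Rs^{1/\alpha}$. By \eqref{est:norms} we have $u(s,z)^q\ls u(s,z)^{q_0}\ls s^{1/\alpha-1}$, so
in either case
$$
\frac{u(s,z)^q}{(t-s)^{1/\alpha}+|x-z|}\ls\left(R^{-1}+\omega(R)^{q_0}\right)(t-s)^{-1/\alpha}s^{1/\alpha-1}.
$$
Use this and \eqref{est:grad} in \eqref{eq:Duhamel}, and bound the remaining factor $u(s,z)$ by
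$CP_su_0(z)$. The semigroup property and the beta integral then give
$$
|u(t,x)-P_tu_0(x)|\ls\left(R^{-1}+\omega(R)^{q_0}\right)P_tu_0(x),
$$
and the assertion follows.
\end{proof}

For $q>q_0$ and $\delta=d(q-q_0)$, \cite[Proposition 5.2]{JS2} shows that $u/P_tu_0-1$ is uniformly
$o(t^{-\gamma})$ as $t\to\infty$, for each $0<\gamma<\min(\delta,1)/\alpha$. Theorem \ref{thm:exp}
gives the endpoint rate, up to a logarithm when $\delta=1$.

\begin{cor}\label{cor:large}
Under \eqref{con2}, for $t\ge2$,
$$
\left\|\frac{u(t)}{P_tu_0}-1\right\|_\infty\ls
\begin{cases}
t^{-\min(\delta,1)/\alpha},&\delta\ne1,\\
t^{-1/\alpha}\log t,&\delta=1.
\end{cases}
$$
\end{cor}

\begin{proof}
By Theorem \ref{thm:exp} and Lemma \ref{lem:A}, the left-hand side is at most $e^{A(t)}-1\ls A(t)$.
From \eqref{est:norms} we get $\|u(s)\|_\infty^q\ls(1+s)^{-dq/\alpha}=(1+s)^{-1+(1-\delta)/\alpha}$.
Splitting \eqref{def:A} at $t/2$, we obtain
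$$
A(t)\ls t^{-1/\alpha}\int_0^{t/2}(1+s)^{-1+(1-\delta)/\alpha}\,ds+t^{-\delta/\alpha},
$$
and evaluating the integral gives the stated rates.
\end{proof}

\end{document}
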